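\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\ext}{ext}

\begin{document}

\title{Metric Entropy of Ellipsoids in Banach Spaces:\\ Exact Constants and Logarithmic Remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the leading term, including its constant, of the metric entropy of $p$-ellipsoids in $q$-norm, for all $p,q\in[1,\infty]$ and all regularly varying semi-axes of negative index for which the ellipsoid is compact. Allard and Bölcskei gave bounds on this constant; its value was known for $p=q=2$ and $p=q=\infty$. The constant is expressed through a covering problem on the real line, which we solve in closed form in several cases. The same one-dimensional problem gives the covering number of every $p$-ellipsoid in $\R^d$ up to a factor polynomial in $d$. It also gives the $\eps$-entropy up to an additive error $O(\ln(1/\eps))$ whenever the semi-axes are bounded by a power in the range of compactness, with no regularity assumption. As consequences, we obtain second-order terms for all $p$ and $q$, show that the volume bound is sharp exactly when $p=q\in\{1,2\}$, and find precise asymptotics for Besov balls.
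\end{abstract}

\section{Introduction}

This paper computes the metric entropy of $p$-ellipsoids with respect to the $q$-norm, for arbitrary $p,q\in[1,\infty]$. We fix the setting first, so that earlier results can be quoted precisely.

\begin{definition}[Ellipsoids and metric entropy]
Let $\mu_1\ge\mu_2\ge\dots>0$ tend to zero. The $p$-ellipsoid with semi-axes $\{\mu_n\}$ is the set of real sequences
\[
\E=\{x : \|x\|_{p,\mu}\le 1\},\qquad \|x\|_{p,\mu}=\|\{x_n/\mu_n\}_{n\ge1}\|_p .
\]
Its metric entropy $H(\eps)$ is the natural logarithm of the least number of closed balls of radius $\eps$ in $\ell^q$ that cover $\E$. We write $\E^d\subset\R^d$ for the ellipsoid with semi-axes $\mu_1,\dots,\mu_d$, and $H_d(\eps)$ for its metric entropy.
\end{definition}

The semi-axes are regularly varying with index $-b$ if $\mu_{\lfloor xn\rfloor}/\mu_n\to x^{-b}$ for all $x>0$. Throughout,
\[
\sigma=\frac1q-\frac1p,\qquad b^*=b-\sigma,\qquad w_p=2p^{1/p}\,\Gamma(1+1/p),\qquad w_\infty=2 .
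\]

For regularly varying semi-axes with $b>0$, the order of the associated entropy numbers is known from the work of Carl and Kühn \cite{Carl,Kuhn05,Kuhn08}. The exact constant for $p=q=2$ is due to Donoho, Luschgy and Pagès, and Graf and Luschgy \cite{Donoho,LP,GL}; see \cite{DPP} for finite dimensions. The closest work to ours is that of Allard and Bölcskei \cite{AB}. For $0\le\sigma<b$, their main theorem, converted to natural logarithms, places all limit points of $\eps H(\eps)^{-\sigma}/\mu_{\lceil H(\eps)\rceil}$, as $\eps\to0$, in the interval
\begin{equation}\label{eq:AB}
\Big[\,e^{-\sigma}\frac{w_p}{w_q}\,b^{b^*},\ \Big(\frac{b}{b^*}\Big)^{\sigma}(b+\ln2)^{b^*}\Big].
\end{equation}
For $\sigma<0$ they obtain the same lower bound and an upper bound with extra logarithmic factors. At the critical index $b=\sigma$ their two bounds have different orders. They also give an exact formula for $p=q=\infty$, and a second-order term for $p=q=2$ when the relative perturbation of the semi-axes is of order $n^{-\gamma}$ with $\gamma<1/2$. For $p=q=2$, Allard \cite{Allard} later proved, under a regularity condition, that
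\begin{equation}\label{eq:Allard}
H(\eps)=\sum_n\ln_+(\mu_n/\eps)+O\big(\sqrt{M\ln M\,\ln(1/\eps)}\big),\qquad M=\#\{n:\mu_n\ge\eps\}.
\end{equation}

We replace the interval \eqref{eq:AB} by a single value, for all $p$ and $q$, and find the leading term at the critical index as well (Theorem~\ref{thm:rv}). This follows from a formula for $H(\eps)$ with error $O(\ln(1/\eps))$ that does not require regular variation (Theorem~\ref{thm:general}). For polynomial decay the error in \eqref{eq:Allard} is a power of $1/\eps$, so the formula is an improvement even in Hilbert space. It yields second-order terms for all $p,q$ and all $\gamma<1$. For $p>q$ we also treat arbitrary compact ellipsoids, for which the order estimates in \cite{Kuhn08,Fischer} were shown to be sharp only under regularity conditions.

The main idea is to replace the ellipsoid and the ball by products of functions of one variable. Covering one such function by another, in the sense of Artstein-Avidan and Slomka \cite{AS}, is a linear program on the real line. Products of its primal solutions give coverings, and products of its dual solutions give lower bounds. The exponential change of measure used for this is standard in rate-distortion theory \cite{Berger}, and the idea of computing the entropy of an ellipsoid from a least favorable source is Donoho's \cite{Donoho}. The difficulty is to return from functions to bodies with only a logarithmic loss. We do so by following a path of product measures, changing one coordinate at a time, and stopping where a random point crosses the boundary of the body.

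\paragraph{Notation.}
We use $1/\infty=0$, $u_+=\max\{u,0\}$, and $\ln_+u=(\ln u)_+$. Measures are non-negative Borel measures. The letter $C$ denotes constants that may change from line to line. They depend only on $p$ and $q$, except in asymptotic statements about a fixed sequence, where they may also depend on that sequence. We put $r=1/\sigma$ if $\sigma>0$ and $r=\infty$ otherwise, and
\[
\tau_d=\|\{\mu_n\}_{n>d}\|_r .
\]
By Hölder's inequality and its equality case, $\tau_d$ is the supremum of $\|\{x_n\}_{n>d}\|_q$ over $x\in\E$. Hence $\E$ is compact in $\ell^q$ if $\tau_0<\infty$ and unbounded otherwise, and
\begin{equation}\label{eq:trunc}
H_d(\eps)\le H(\eps)\le H_d(\eps-\tau_d)\qquad\text{if }\tau_d<\eps .
\end{equation}

\section{Preliminaries and Technical Tools}

\subsection{A Covering Problem on the Line}

Let $V_p(x)=|x|^p/p$ for $p<\infty$. Let $V_\infty$ be $0$ on $[-1,1]$ and $\infty$ elsewhere. Put $g_p=e^{-V_p}$. For every $p\in[1,\infty]$ we have $\int g_p=w_p$ and
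\begin{equation}\label{eq:V}
V_p(t^{1/p}x)=tV_p(x)\ \ (t>0),\qquad V_p(x)\ge|x|-1,\qquad \|z\|_p\le1\iff\sum_nV_p(z_n)\le\frac1p .
\end{equation}

\begin{definition}[Covering profile]
For $a>0$, let
\[
F(a)=\ln\,\inf\big\{\nu(\R) : (\nu*g_q)(x)\ge g_p(x/a)\text{ for all }x\in\R\big\}.
\]
A measure $\nu$ attaining the infimum is called optimal. A finitely supported measure $\rho$ is called separated if $\rho*g_q\le1$ on $\R$.
\end{definition}

Thus $e^{F(a)}$ is a functional covering number. The next lemma is a version of the duality theorem of \cite{AS}.

\begin{lemma}[Duality]\label{lem:dual}
An optimal measure exists, and
\[
e^{F(a)}=\sup\Big\{\int g_p(x/a)\,\rho(dx) : \rho\text{ separated}\Big\}.
\]
\end{lemma}

\begin{lemma}\label{lem:F}
The profile has the following properties.
\begin{enumerate}
\item $F$ is non-decreasing and $\ln_+(aw_p/w_q)\le F(a)\le3+\ln(1+a)$. In particular, $F(2a)\le F(a)+C$.
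\item If $p\le q$ and $a\le1$, then $F(a)\le Ce^{-1/a}$. If $p=q$ and $a\le 1$, then $F(a)=0$.
\item If $p>q$, then $\sigma m-m^2/2\le F(m^\sigma)\le\sigma m$ for all $m>0$, and $F(m^\sigma)/m$ is non-increasing in $m$.
\item Let $p<\infty$ and let $\rho$ be separated with $\int g_p(x/a)\rho(dx)\ge e^{F(a)-1}$. If the law of $X$ is proportional to $g_p(x/a)\rho(dx)$, then $\mathbb P(V_p(X/a)>L)\le Ce^{-L/2}$ for $L\ge0$.
\item Let $q<\infty$, let $\nu$ be optimal, and let $g_p(x/a)>0$. If the law of $Y$ is proportional to $g_q(x-y)\nu(dy)$, then $\mathbb P(V_q(x-Y)>V_p(x/a)+L)\le Ce^{-L}$ for $L\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both lemmas are proved in Appendix~\ref{app:F}.
\end{proof}

Parts (i)--(iii) imply
\begin{equation}\label{eq:Fpower}
F(a)\le C_\beta\,a^{1/\beta}\qquad\text{for all }a>0\text{ and }\beta>\sigma_+ .
\end{equation}

\subsection{Ellipsoids in Finite Dimensions}

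\begin{definition}[Rate function]
Let $\ext$ mean $\sup$ if $\sigma\ge0$ and $\inf$ if $\sigma<0$. We set
\begin{equation}\label{eq:R}
\Phi(a)=\sum_{n\ge1}F(a\mu_n),\qquad \Psi_\eps(m)=\Phi(m^\sigma/\eps)-\sigma m,\qquad R(\eps)=\ext_{m>0}\Psi_\eps(m).
\end{equation}
Summing over $n\le d$ only defines $\Phi_d$ and $R_d$.
\end{definition}

The function $R$ is non-negative, non-increasing in $\eps$, and non-decreasing in the semi-axes. For $p=q$ it equals $\sum_nF(\mu_n/\eps)$. For $p>q$, rescaling $m$ gives
\begin{equation}\label{eq:Ralt}
R(\eps)=\sup_{m>0}\{\Phi(m^\sigma)-\sigma m\eps^r\}.
\end{equation}
All our entropy estimates rest on the following theorem.

\begin{theorem}\label{thm:finite}
For all $p,q\in[1,\infty]$ there is $C=C(p,q)$ such that, for every $d\ge1$, all semi-axes $\mu_1,\dots,\mu_d$, and every $\eps>0$,
\[
|H_d(\eps)-R_d(\eps)|\le C\ln(2d).
\]
\end{theorem}

\begin{proof}
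See Section~\ref{sec:finite}.
\end{proof}

For Euclidean balls covered by Euclidean balls, an estimate of this precision is due to Rogers \cite{Rogers}. That case also shows that the order $\ln d$ cannot be lowered. There $F=\ln_+$ (Theorem~\ref{thm:closed}), so the unit ball has $R_d(d/(d+1))\le1$. But at least $d+1$ smaller balls are needed to cover it, by the Lusternik--Schnirelmann theorem.

For the unit ball of $\ell_p^d$, Theorem~\ref{thm:finite} reads
\[
H_d(\eps d^\sigma)=d\,\ext_{v>0}\{F(v^\sigma/\eps)-\sigma v\}+O(\ln(2d)).
\]
This makes Schütt's estimates \cite{Schutt} asymptotically exact when the entropy is proportional to $d$. For $p=q=1$ we again have $F=\ln_+$, so $(2d)^C\eps^{-d}$ translates of its $\eps$-multiple cover the cross-polytope when $\eps\le1$. In particular, the least $\eps$ for which $2^d$ translates suffice tends to $1/2$. Chen, He, and Wu \cite{CHW} obtained the asymptotic upper bound $0.641\ldots$ for this quantity.

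\subsection{The Residual Block}

For $p\ge q$, the truncation bound \eqref{eq:trunc} can be sharpened. The first inequality below is a two-block version of the decomposition in \cite{AB}. Lemma~\ref{lem:down} is a converse.

\begin{lemma}\label{lem:up}
Let $p\ge q$, $\tau_0<\infty$, $d\ge1$, $\eps_1>0$, $\delta\in(0,1]$, and $\eps=\|(\eps_1,\tau_d)\|_r$. Then
\[
H((1+\delta)\eps)\le H_d(\eps_1)+\ln\lceil1/\delta\rceil .
\]
If $p>q$, then also $R(\eps)\le R_d(\eps_1)$.
\end{lemma}

\begin{lemma}\label{lem:down}
Let $p>q$, $\tau_0<\infty$, $\delta\in(0,1)$, and let $U$ stand for either $H$ or $R$. Suppose that $U(1-\delta)\le h$ and that $d\ge0$ satisfies $2h\mu_{d+1}^r<\sigma^2\delta^2$. Then $\tau_d<1$ and, if $d\ge1$,
\[
U_d\big((1-\tau_d^r)^{1/r}\big)\le h .
\]
\end{lemma}

\begin{proof}
Both lemmas are proved in Appendix~\ref{app:tail}.
\end{proof}

\section{Ellipsoids in Infinite Dimensions}

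\subsection{The General Case}

\begin{theorem}\label{thm:general}
Let $p,q\in[1,\infty]$.
\begin{enumerate}
\item If $\mu_n=O(n^{-b})$ for some $b>\sigma_+$, then
\[
H(\eps)=R(\eps)+O(\ln(1/\eps))\qquad\text{as }\eps\to0 .
\]
\item If $p=q$, then $|H(\eps)-\sum_nF(\mu_n/\eps)|\le C\ln(2d)$ whenever $\mu_{d+1}\le\eps d/(d+1)$.
\item If $p>q$ and $\E$ is compact in $\ell^q$, then for all $\eps>0$ and $\delta\in(0,1)$,
\[
H((1+\delta)\eps)\le R(\eps)+C\ln\frac{2+R(\eps)}{\delta},\qquad
R((1+\delta)\eps)\le H(\eps)+C\ln\frac{2+H(\eps)}{\delta}.
\]
\end{enumerate}
In (ii) and (iii), $C$ depends only on $p$ and $q$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:general}.
\end{proof}

For $p<q$ and semi-axes not bounded by any negative power, one can still combine \eqref{eq:trunc} with Theorem~\ref{thm:finite}. We do not claim that this always identifies the leading term.

We turn to regular variation. Define
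\[
I(b)=\int_0^\infty F(x^{-b})\,dx,\qquad \kappa=b^*\Big(\frac{I(b)}{b}\Big)^{b/b^*}\qquad(b>\sigma_+),
\]
\[
I_0=\int_0^\infty\Big(F(x^{-\sigma})-\frac\sigma x\,\mathbf 1_{\{x>1\}}\Big)dx,\qquad \kappa_0=\sigma e^{I_0/\sigma-1}\qquad(\sigma>0).
\]
By Lemma~\ref{lem:F}, both integrals converge absolutely and $I(b)>0$.

\begin{theorem}\label{thm:rv}
Let $p,q\in[1,\infty]$ and $b>0$, and let the semi-axes be regularly varying with index $-b$.
\begin{enumerate}
\item If $b<\sigma$, or if $b=\sigma$ and $\sum_n\mu_n^{1/b}=\infty$, then $H(\eps)=\infty$ for all $\eps>0$.
\item If $b=\sigma$ and $\sum_n\mu_n^{1/b}<\infty$, then, as $\eps\to0$,
\[
H(\eps)\sim\kappa_0\min\{n\ge1:\tau_n\le\eps\}.
\]
\item If $b>\sigma$, then $H(\eps)\sim\kappa\min\{n\ge1:n^\sigma\mu_n\le\eps\}$ as $\eps\to0$. In particular,
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}\frac{\eps H(\eps)^{-\sigma}}{\mu_{\lceil H(\eps)\rceil}}=\kappa^{b^*}=(b^*)^{b^*}\Big(\frac{I(b)}b\Big)^{b}.
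\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:rv}.
\end{proof}

Part (i) is the classical boundedness criterion, included to complete the list of cases. More information on the semi-axes gives more information on $H$.

\begin{corollary}\label{cor:second}
Let $p,q\in[1,\infty]$, $b>\sigma_+$, and $c>0$.
\begin{enumerate}
\item If $\mu_n=cn^{-b}(1+O(1/n))$, then $H(\eps)=\kappa\,(c/\eps)^{1/b^*}+O(\ln(1/\eps))$.
\item If $\mu_n=cn^{-b}(1+c'n^{-\gamma}+o(n^{-\gamma}))$ with $c'\in\R$ and $0<\gamma<1$, then
\[
H(\eps)=\kappa\Big(\frac c\eps\Big)^{\frac1{b^*}}
+\bigg[\frac{c'}b\,I\Big(\frac b{1-\gamma}\Big)\Big(\frac{I(b)}b\Big)^{\frac{\sigma(1-\gamma)}{b^*}}+o(1)\bigg]\Big(\frac c\eps\Big)^{\frac{1-\gamma}{b^*}}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
See Section~\ref{sec:second}.
\end{proof}

For $p=q=2$ and $\gamma<1/2$, part (ii) is the expansion found in \cite{AB}.

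\subsection{Closed Forms}

We do not have a closed form of $F$ for general $p$ and $q$. Its values can be bounded from both sides, to any accuracy, by exhibiting measures on the line as in Lemma~\ref{lem:dual}. The following cases can be solved explicitly.

\begin{theorem}\label{thm:closed}
Let $\Lambda(z)=2^{1-z}(1-2^{-1-z})\Gamma(1+z)\zeta(1+z)$, and let $\eta(z)=(1-2^{1-z})\zeta(z)$ be the Dirichlet eta function.
\begin{enumerate}
\item If $p=q\in\{1,2\}$, then $F(a)=\ln_+a$ and $I(b)=b$.
\item If $q=1<p$, then
\[
F(a)=\ln\Big(e^{-a^r/p}+\int_0^{a^r}g_p(x/a)\,dx\Big).
\]
For $p=\infty$ this gives $F(a)=\ln(1+a)$, $I(b)=\pi/\sin(\pi/b)$, and $\kappa_0=1$.
\item If $p<q=\infty$, then
\[
F(a)=\ln\max_{\theta\in\R}\sum_{k\in\Z}g_p\Big(\frac{2k+\theta}a\Big).
\]
For $p=1$, $I(b)=\Lambda(1/b)$. For $p=2$, $I(b)=\Lambda(\frac1{2b})\,\eta(\frac1{2b})$.
\item If $p=q=\infty$, then $F(a)=\ln\lceil a\rceil$.
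\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:closed}.
\end{proof}

In case (iv), $R$ is the exact formula of \cite{AB}. As examples of case (ii), consider hyperrectangles in $\ell^1$. For $\mu_n=n^{-2}$,
\[
H(\eps)=\frac{\pi^2}{4\eps}+O(\ln(1/\eps)),
\]
whereas \eqref{eq:AB} places the constant between $0.73$ and $5.39$. For the critical sequence $\mu_n=1/(n\ln^2n)$, $n\ge2$, we get $H(\eps)\sim e^{1/\eps}$.

\subsection{Sharpness of the Volume Bound}

Comparing the volumes of $\E^d$ and of a $q$-ball, and optimizing over $d$, gives the lower bound $(b^*)^{b^*}w_p/w_q$ for the limit \eqref{eq:limit}. This equals the left endpoint of \eqref{eq:AB} if $p=q$ and exceeds it otherwise, because $(1+\sigma/b^*)^{b^*}<e^\sigma$ for $\sigma\neq0$.

\begin{theorem}\label{thm:volume}
Let $b>\sigma_+$. Then $\kappa^{b^*}\ge(b^*)^{b^*}w_p/w_q$, with equality if and only if $p=q\in\{1,2\}$.
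\end{theorem}

\begin{proof}
See Section~\ref{sec:volume}.
\end{proof}

The mechanism is self-decomposability. Dytso, Bustin, Poor, and Shamai \cite{DBPS} used it to decide when Shannon's lower bound is attained by a generalized Gaussian source.

\section{Application to Besov Spaces}

Fix a sufficiently smooth orthonormal wavelet basis of the mean-zero functions on the torus $\mathbb T^D$, with $(2^D-1)2^{jD}$ elements at level $j\ge0$. Let $\alpha>D(1/p-1/2)_+$. We norm the mean-zero part of $B^\alpha_{p,p}(\mathbb T^D)$ by the $\ell^p$-norm of the wavelet coefficients, weighted by $2^{jDb}$ at level $j$, where $b=\alpha/D+1/2-1/p$. In $L^2$, the unit ball is a $p$-ellipsoid with $q=2$. Its semi-axes are constant on each level, so they are not regularly varying.

\begin{theorem}\label{thm:besov}
The metric entropy of this unit ball in $L^2(\mathbb T^D)$ is $\tilde R(\eps)+O(\ln(1/\eps))$, where
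\[
\tilde R(\eps)=\ext_{m>0}\Big\{(2^D-1)\sum_{j\in\Z}2^{jD}F\big(2^{-jDb}m^\sigma/\eps\big)-\sigma m\Big\}.
\]
The function $\eps^{D/\alpha}\tilde R(\eps)$ is bounded, bounded away from zero, and invariant under $\eps\mapsto2^{-\alpha}\eps$. For $p=2$ it is not constant.
\end{theorem}

\begin{proof}
See Section~\ref{sec:besov}.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

We need two known covering devices. The first is the rounding of fractional covers \cite{Lovasz}, used in geometry as in \cite{Naszodi}. For the second, compare \cite[Proposition 6.1]{XLZ}.

\begin{lemma}\label{lem:round}
\begin{enumerate}
\item Let $\mathcal Z=-\mathcal Z\subset[-B,B]^d$ be a Borel set, and let $Q$ be a probability measure with $Q(x+\mathcal Z)\ge\theta>0$ for all $x\in\E^d$. For every $\delta>0$, the set $\E^d$ is covered by at most $\theta^{-1}(1+d\ln(1+2B/\delta))$ translates of $\mathcal Z+[-\delta,\delta]^d$.
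\item For $q<\infty$, a $q$-ball of radius $(1+1/d)^{1/q}$ in $\R^d$ is covered by $2d+1$ unit $q$-balls.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:round}.
\end{proof}

By homogeneity we take $\eps=1$. In this subsection, $H=H_d(1)$, $R=R_d(1)$, $\Phi=\Phi_d$, and $\Psi(m)=\Phi(m^\sigma)-\sigma m$.

\paragraph{Parameters.}
Since $|\sigma|\le1$, Lemma~\ref{lem:F}(i) gives $|\Phi(m^\sigma)-\Phi((m/2)^\sigma)|\le Cd$. So if $\sigma\ne0$ and $m\ge2Cd/|\sigma|$, then $m/2$ is at least as good as $m$ in the extremum defining $R$. Hence $R$ is finite, and we can fix $m$ with
\[
0<m\le Cd,\qquad|\Psi(m)-R|\le1 .
\]
Let $T=Kd^3$ and $L=4\ln T$, where $K$ is an integer. As $K\to\infty$, the ratios $m/T$ and $d^2L/T$ tend to zero uniformly in $d$. All requirements that $K$ be large therefore depend only on $p$ and $q$.

For $s,t>0$ put $a(s,t)=s^{1/q}t^{-1/p}$. Apply Lemma~\ref{lem:dual} at $a=a(s,t)\mu_n$. Take a nearly extremal separated measure and a normalized optimal measure, and push both forward under $x\mapsto s^{-1/q}x$. By \eqref{eq:V}, this gives a finite measure $\rho$ and a probability measure $Q$ such that
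\begin{gather}
\sup_y\int e^{-sV_q(x-y)}\rho(dx)\le1,\qquad \int e^{-tV_p(x/\mu_n)}\rho(dx)\ge e^{F(a)-1/d},\label{eq:rho}\\
\int e^{-sV_q(x-y)}Q(dy)\ge e^{-F(a)-tV_p(x/\mu_n)}\qquad\text{for all }x.\label{eq:Q}
\end{gather}

\paragraph{Two paths.}
Let $W(s,t)=\Phi(a(s,t))+t/p-s/q$, so that $W(s,s)=\Psi(s)$.

For $p<\infty$, the \emph{lower path} is parametrized by $t\in[1,T]$. If $\sigma\le0$, we put $s=t$, and then $W\ge R$. If $\sigma>0$, we put $s=m^{1-q/p}t^{q/p}$. Then $a(s,t)=m^\sigma$, and the weighted arithmetic-geometric mean inequality gives $s/q\le\sigma m+t/p$, so $W\ge\Psi(m)$. Thus $W\ge R-1$ on the lower path.

For $q<\infty$, the \emph{upper path} is parametrized by $s\in[1,T]$. If $\sigma\ge0$, we put $t=s$, and then $W\le R$. If $\sigma<0$, we put $t=m^{1-p/q}s^{p/q}$. Then $a(s,t)=m^\sigma$ and $t/p\le-\sigma m+s/q$, so $W\le\Psi(m)$. Thus $W\le R+1$ on the upper path. At its endpoint $s=T$ we have
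\begin{equation}\label{eq:end}
t/p\le T/q .
\end{equation}
This is clear for $\sigma\ge0$. For $\sigma<0$ it holds for large $K$, as $t/T=(m/T)^{1-p/q}$.

On either path, $s$ and $t$ increase and stay in $(0,T]$. Cut the path into $J=2T$ pieces with equal increments of $s+t$. This gives points $(s_j,t_j)$, $0\le j\le J$, whose coordinates increase by at most $1$ per step. Let $a_j=a(s_j,t_j)$, and let $\rho_{j,n}$ and $Q_{j,n}$ be the measures in \eqref{eq:rho} and \eqref{eq:Q} at $(s_j,t_j)$.

A \emph{hybrid} is a pair $(j,k)$ with $0\le j<J$ and $0\le k\le d$. It assigns to coordinate $n$ the index $i(n)=j+1$ if $n\le k$, and $i(n)=j$ otherwise. There are at most $4Td$ hybrids. We order them lexicographically, so that consecutive hybrids differ in at most one coordinate. Since $F$ is monotone,
\begin{equation}\label{eq:between}
\Sigma:=\sum_{n\le d}F(a_{i(n)}\mu_n)\quad\text{lies between }\Phi(a_j)\text{ and }\Phi(a_{j+1}).
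\end{equation}

\paragraph{The lower bound for $p<\infty$.}
We use the lower path and put $S(x)=\sum_nV_p(x_n/\mu_n)$. Let $X_{j,n}$ be independent, with laws $P_{j,n}$ proportional to $e^{-t_jV_p(x/\mu_n)}\rho_{j,n}(dx)$. By Lemma~\ref{lem:F}(iv), the event
\[
t_jV_p(X_{j,n}/\mu_n)\le L\quad\text{for all }j,n
\]
fails with probability at most $C(J+1)d/T^2$, which is at most $1/2$ for large $K$.

Suppose that this event occurs. Each hybrid defines a vector $(X_{i(n),n})_{n\le d}$. For the final hybrid, $S\le dL/T\le1/p$ when $K$ is large. Let $(j,k)$ be the first hybrid with $S\le1/p$. We claim that its vector lies in
\[
A_j=\{x:1/p-L/t_j\le S(x)\le1/p\}\subset\E^d .
\]
For $(j,k)=(0,0)$ this holds because $t_0=1\le L$. Otherwise $k\ge1$, and the preceding hybrid has $S>1/p$. Passing from it to $(j,k)$ replaces the term $V_p(X_{j,k}/\mu_k)\le L/t_j$ by a non-negative one, which proves the claim.

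Consequently, some fixed hybrid $(j,k)$ satisfies $P(A_j)\ge1/(8Td)$, where $P=\bigotimes_nP_{i(n),n}$. Let $\rho=\bigotimes_n\rho_{i(n),n}$. From $W\ge R-1$ and \eqref{eq:between} we get $\Sigma\ge R-2+s_{j+1}/q-t_j/p$. So on $A_j$, by \eqref{eq:rho},
\[
\frac{d\rho}{dP}(x)\ge\exp\big(\Sigma-1+t_jS(x)\big)\ge\exp\big(R-3-L+s_{j+1}/q\big).
\]
On a unit $q$-ball with center $y$ we have $\sum_ns_{i(n)}V_q(x_n-y_n)\le s_{j+1}/q$. By \eqref{eq:rho}, such a ball has $\rho$-measure at most $e^{s_{j+1}/q}$. Therefore
\[
e^{H}\ge e^{-s_{j+1}/q}\rho(A_j)\ge\frac{e^{R-3-L}}{8Td},
\]
which gives $H\ge R-C\ln(2d)$.

\paragraph{The upper bound for $q<\infty$.}
We use the upper path. Define
\[
\mathcal Z=\Big\{z\in[-2T,2T]^d:\ \sum_{n\ne l}|z_n|^q\le1+\frac1{4d}\ \text{ for some }l\le d\Big\}.
\]
Fix $x\in\E^d$ and put $\Delta(y)=\sum_nV_q(x_n-y_n)$. Let $Y_{j,n}$ be independent, with laws $P_{j,n}$ proportional to $e^{-s_jV_q(x_n-y)}Q_{j,n}(dy)$. By Lemma~\ref{lem:F}(v), for large $K$ the event
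\[
s_jV_q(x_n-Y_{j,n})\le t_jV_p(x_n/\mu_n)+L\quad\text{for all }j,n
\]
has probability at least $1/2$.

Suppose that it occurs. Then $|x_n-Y_{j,n}|\le T+L+1\le2T$ by \eqref{eq:V}. By \eqref{eq:end}, the vector of the final hybrid satisfies
\[
q\Delta\le1+qdL/T\le1+1/(4d).
\]
Select the last hybrid with $\Delta>1/q$, or $(0,0)$ if there is none. Call it $(j,k)$. We claim that its vector lies in
\[
A'_j=\{y:\ x-y\in\mathcal Z,\ \ s_j\Delta(y)\ge s_j/q-1\}.
\]
If no hybrid has $\Delta>1/q$, the first condition is immediate and the second follows from $s_0=1$. Otherwise the second condition is immediate. For the first, either $(j,k)$ is the final hybrid, or its successor has $\Delta\le1/q$ and differs from it in one coordinate. In both cases $x-y\in\mathcal Z$.

For an arbitrary hybrid $(j,k)$, let $P=\bigotimes_nP_{i(n),n}$ and $Q=\bigotimes_nQ_{i(n),n}$. We have shown that the numbers $P(A_j')$ sum to at least $1/2$ over all hybrids. From $W\le R+1$ and \eqref{eq:between} we get $\Sigma\le R+2+s_j/q-t_{j+1}/p$. So on $A'_j$, by \eqref{eq:Q},
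\[
\frac{dP}{dQ}(y)\le\exp\big(\Sigma+t_{j+1}/p-s_j\Delta(y)\big)\le e^{R+3}.
\]
Let $\bar Q$ be the average of the measures $Q$ over all hybrids. It does not depend on $x$, and
\[
\bar Q(x+\mathcal Z)\ge\frac{e^{-R-3}}{8Td}\qquad\text{for all }x\in\E^d .
\]

By Lemma~\ref{lem:round}(i) with $\delta=1/T$, at most $(2d)^Ce^R$ translates of $\mathcal Z+[-\delta,\delta]^d$ cover $\E^d$. This set is covered by the $d(4T^2+1)$ balls whose centers are the multiples of $\delta$ in $[-2T,2T]$ on the coordinate axes, and whose radius is
\[
(1+1/(4d))^{1/q}+(d+1)/T .
\]
For large $K$ this radius is at most $(1+1/d)^{1/q}$. Lemma~\ref{lem:round}(ii) now gives $H\le R+C\ln(2d)$.

\paragraph{The remaining bounds.}
No path is needed here. Let $\rho$ and $Q$ be the products over $n$ of the measures in \eqref{eq:rho} and \eqref{eq:Q} at $s=t=m$.

If $p=\infty$, then $\rho(\E^d)\ge e^{\Phi(m^\sigma)-1}$, and unit balls have measure at most $e^{m/q}=e^{\sigma m}$. Hence $H\ge\Psi(m)-1\ge R-2$.

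If $p<q=\infty$, let $\lambda=1+1/d$. Since $m\le Cd$, every $x\in\lambda\E^d$ satisfies
\[
Q(x+[-1,1]^d)\ge\exp\big(-\Phi(m^\sigma)-m\lambda^p/p\big)\ge e^{-R-C}.
\]
Lemma~\ref{lem:round}(i) with $\delta=1/d$ covers $\lambda\E^d$ by $(2d)^Ce^R$ translates of $[-\lambda,\lambda]^d$. Rescaling gives $H\le R+C\ln(2d)$.

If $p=q=\infty$, covering each coordinate separately gives $H\le\sum_n\ln\lceil\mu_n\rceil=R$. Here we used Theorem~\ref{thm:closed}(iv), whose proof is independent of the present one. \qed

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\paragraph{Part (ii).}
By Lemma~\ref{lem:F}(ii), $R(\eps)=R_d(\eps)$. If $q=\infty$, then also $H(\eps)=H_d(\eps)$. If $q<\infty$, let $1+\delta=(1+1/d)^{1/q}$ and $\eps_1=\eps/(1+\delta)\ge\tau_d$. Lemmas~\ref{lem:up} and~\ref{lem:round}(ii) give
\[
H_d(\eps)\le H(\eps)\le H_d(\eps_1)+\ln\lceil1/\delta\rceil\le H_d(\eps)+C\ln(2d).
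\]
In both cases Theorem~\ref{thm:finite} finishes the proof.

\paragraph{Part (i).}
For $\sigma=0$ this follows from (ii), with $d$ a power of $1/\eps$. For $\sigma\neq0$ we use the following stability property.

\begin{lemma}\label{lem:stable}
Let $\beta>\sigma_+$ and $A>0$. Let $\Phi,\tilde\Phi$ be non-negative, non-decreasing functions bounded by $Aa^{1/\beta}$, and form $R,\tilde R$ from them as in \eqref{eq:R}. There are $K,\eps_0>0$, depending only on $A,\beta,\sigma$, such that for $\eps<\eps_0$,
\[
|R(\eps)-\tilde R(\eps)|\le1+\sup_{a\le\eps^{-K}}|\Phi(a)-\tilde\Phi(a)| .
\]
If $\sigma\ne0$, then also $R(\eps/\lambda)\le R(\eps)+(\lambda-1)\eps^{-K}$ for $1\le\lambda\le2$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:stable}.
\end{proof}

Choose $\beta\in(\sigma_+,b)$. By \eqref{eq:Fpower} and the bound on $\mu_n$,
\[
\Phi(a)\le Ca^{1/\beta},\qquad \Phi(a)-\Phi_d(a)\le Ca^{1/\beta}d^{1-b/\beta},\qquad\tau_d\le Cd^{\sigma_+-b}.
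\]
Let $d=\lceil\eps^{-K'}\rceil$ with $K'$ large and fixed. For small $\eps$, Lemma~\ref{lem:stable} gives $R(\eps)\le R_d(\eps)+2$ and $R_d(\eps-\tau_d)\le R(\eps-\tau_d)\le R(\eps)+1$. The claim follows from \eqref{eq:trunc} and Theorem~\ref{thm:finite}.

\paragraph{Part (iii).}
Let $(U,U')$ be $(H,R)$ or $(R,H)$. Since $(1+\delta/3)/(1-\delta/3)\le1+\delta$, by homogeneity it suffices to prove, for every $\delta\in(0,1)$, that
\[
U'(1+\delta)\le h+C\ln((2+h)/\delta)\qquad\text{if }h=U(1-\delta)<\infty .
\]
Define $\theta$ by $\theta^r=\sigma^2\delta^2/(2h+2)$. Apply Lemma~\ref{lem:down} with $d=0$ to the smaller semi-axes $\min\{\mu_n,\theta\}$. It gives $\sum_n\min\{\mu_n,\theta\}^r<1$. Hence $\mu_{d+1}\le\theta$ for $d=\lceil\theta^{-r}\rceil$.

Now apply Lemma~\ref{lem:down} with this $d$ to the original semi-axes. It gives $U_d(\eps_1)\le h$, where $\eps_1=(1-\tau_d^r)^{1/r}>0$. By Lemma~\ref{lem:up} and Theorem~\ref{thm:finite},
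\[
U'(1+\delta)\le U'_d(\eps_1)+\ln\lceil1/\delta\rceil\le h+C\ln(2d)+\ln\lceil1/\delta\rceil .
\]
Since $d\le C(1+h)/\delta^2$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:rv}}\label{sec:rv}

In case (i), $\tau_0=\infty$ and $\E$ is unbounded. For the other cases we use two standard facts \cite[Theorems 1.5.2, 1.5.6, and 1.9.5]{BGT}. First, $\mu_k/\mu_n\to x^{-b}$ whenever $n\to\infty$ and $k/n\to x>0$. Second, Potter's bounds give, for every $\xi\in(0,b)$,
\begin{equation}\label{eq:potter}
\mu_{\lceil nx\rceil}/\mu_n\le C_\xi\max\{x^{-b-\xi},x^{-b+\xi}\}\qquad(n\ge1,\ x>0).
\end{equation}

\paragraph{The case $b>\sigma$.}
For $u>0$,
\begin{equation}\label{eq:riemann}
\frac1n\Phi\Big(\frac u{\mu_n}\Big)=\int_0^\infty F\Big(u\frac{\mu_{\lceil nx\rceil}}{\mu_n}\Big)dx\longrightarrow\int_0^\infty F(ux^{-b})\,dx=I(b)u^{1/b}.
\end{equation}
Indeed, the integrand converges almost everywhere because $F$ is monotone. It has an integrable majorant by \eqref{eq:potter}, together with Lemma~\ref{lem:F}(i) near zero and \eqref{eq:Fpower} near infinity. Since the left side is monotone in $u$ and the limit is continuous, the convergence is locally uniform.

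Let $n$ be the least index with $n^\sigma\mu_n\le\eps$. Then $n\to\infty$ and $n^\sigma\mu_n\sim\eps$. By \eqref{eq:riemann},
\[
\Psi_\eps(vn)/n\longrightarrow\psi(v):=I(b)v^{\sigma/b}-\sigma v
\]
locally uniformly in $v>0$. If $\sigma=0$, then $\psi=\kappa$. Otherwise $\psi$ has a unique extremum, at $v_*=(I(b)/b)^{b/b^*}$. It is a maximum for $\sigma>0$ and a minimum for $\sigma<0$, and $\psi(v_*)=b^*v_*=\kappa$.

We next show that $v$ can be confined to a fixed interval $[v_0,v_1]\subset(0,\infty)$. Let $\sigma>0$. For $v\le v_0$ we have $\Psi_\eps(vn)\le\Phi((v_0n)^\sigma/\eps)\sim nI(b)v_0^{\sigma/b}$, which is less than $\kappa n/2$ if $v_0$ is small. By Lemma~\ref{lem:F}(iii), $\Psi_\eps(vn)/v$ is non-increasing. So if $\psi(v_1)<0$ and $\eps$ is small, then $\Psi_\eps(vn)<0$ for all $v\ge v_1$. Now let $\sigma<0$. Then $\Psi_\eps(vn)\ge\Phi((v_0n)^\sigma/\eps)$ for $v\le v_0$, and $\Psi_\eps(vn)\ge|\sigma|v_1n$ for $v\ge v_1$. Both bounds exceed $2\kappa n$ for suitable $v_0,v_1$ and small $\eps$.

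Hence $R(\eps)\sim\kappa n$. Theorem~\ref{thm:general}(i) applies with any exponent in $(\sigma_+,b)$, and $\ln(1/\eps)=O(\ln n)$. So $H(\eps)\sim\kappa n$. Finally, $\mu_{\lceil H(\eps)\rceil}\sim\kappa^{-b}\mu_n$, which gives \eqref{eq:limit}.

\paragraph{The case $b=\sigma$.}
Let $n=n(\eps)$ be the least index with $\tau_n\le\eps$. For small $\eps$ we have $0\le\eps^r-\tau_n^r<\mu_n^r$. By \eqref{eq:Ralt} with $m=v/\mu_n^r$, we have $R(\eps)=\sup_vG(v)$, where
\[
G(v)=\sum_{k\le n}F\Big(v^\sigma\frac{\mu_k}{\mu_n}\Big)+\sum_{k>n}\Big[F\Big(v^\sigma\frac{\mu_k}{\mu_n}\Big)-\sigma v\frac{\mu_k^r}{\mu_n^r}\Big]-\sigma v\,\frac{\eps^r-\tau_n^r}{\mu_n^r}.
\]
By Lemma~\ref{lem:F}(iii), each bracket lies between $-\frac12v^2(\mu_k/\mu_n)^{2r}$ and $0$. Dominated convergence, using \eqref{eq:potter}, therefore gives
\[
\frac{G(v)}n\longrightarrow\int_0^\infty\Big(F\big((v/x)^\sigma\big)-\frac{\sigma v}x\mathbf 1_{\{x>1\}}\Big)dx=v(I_0-\sigma\ln v).
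\]
The maximum of the limit is $\kappa_0$. Since $G(v)/v$ is non-increasing, the convergence is locally uniform, and large $v$ can be discarded as before. For $v\le v_0$, the quantity $G(v)$ is at most the first sum evaluated at $v_0$. After division by $n$ this sum tends to $\int_0^1F((v_0/x)^\sigma)dx$, which vanishes as $v_0\to0$. Hence $R(\eps)\sim\kappa_0n(\eps)$.

To pass to $H$, let $\lambda=1+1/n$. Then $|\lambda^{\pm r}\eps^r-\tau_n^r|\le\mu_n^r+O(1/n)=n^{-1+o(1)}$. On the other hand, for fixed $\xi\in(0,1)$, shifting the index $n$ by $\pm\lfloor\xi n\rfloor$ changes $\tau_n^r$ by at least $\lfloor\xi n\rfloor\mu_{2n}^r=n^{o(1)}$. Thus $n(\lambda^{\pm1}\eps)\sim n$, and so $R(\lambda^{\pm1}\eps)\sim\kappa_0n$. Theorem~\ref{thm:general}(iii) with $\delta=1/n$ gives first $H(\eps)\le R(\eps/\lambda)+O(\ln n)$ and then $H(\eps)\ge R(\lambda\eps)-O(\ln n)$. \qed

\subsection{Proof of Corollary~\ref{cor:second}}\label{sec:second}

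We may assume $c=1$. By Theorem~\ref{thm:general}(i), it suffices to expand $R$. Let $M(u)=\#\{n:\mu_n>u\}$. Since $F(0+)=0$, Tonelli's theorem gives $I(b)=\int_0^\infty u^{-1/b}dF(u)$. It also shows that $\Phi(a)$ lies between $\int_0^\infty M(u/a)\,dF(u)$ and the same integral with $M$ counting $\mu_n\ge u$. The estimates below hold for both versions of $M$.

In case (i), $|M(u)-u^{-1/b}|\le C\min\{1,u^{-1/b}\}$. Hence $\Phi(a)\le Ca^{1/b}$ and
\[
|\Phi(a)-I(b)a^{1/b}|\le C\int_0^1F(ax^{-b})\,dx\le C\ln(2+a).
\]
Apply Lemma~\ref{lem:stable} with $\tilde\Phi(a)=I(b)a^{1/b}$, for which $\tilde R(\eps)=\kappa\eps^{-1/b^*}$.

In case (ii), the function $u^{(1-\gamma)/b}(M(u)-u^{-1/b})$ is bounded on $(0,\infty)$ and tends to $c'/b$ as $u\to0$. By dominated convergence, as $a\to\infty$,
\[
\Phi(a)=I(b)a^{1/b}+(A+o(1))\,a^{(1-\gamma)/b},\qquad A=\frac{c'}b\,I\Big(\frac b{1-\gamma}\Big).
\]
With $n=\eps^{-1/b^*}$ this gives, locally uniformly in $v$,
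\[
\Psi_\eps(vn)=n\psi(v)+n^{1-\gamma}\big(Av^{\sigma(1-\gamma)/b}+o(1)\big).
\]
For $\sigma=0$ this is the claim. For $\sigma\ne0$, the extremum can be restricted to a compact interval by Section~\ref{sec:rv}. It can then be restricted to any fixed neighborhood of $v_*$, because $\psi$ has no other extremum. Shrinking this neighborhood gives $R(\eps)=\kappa n+(Av_*^{\sigma(1-\gamma)/b}+o(1))n^{1-\gamma}$, as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

Write $f=g_p(\cdot/a)$. For $q=1$ we use the following observation. Let $h=e^{-\varphi}$ be integrable, with $\varphi$ convex and $1$-Lipschitz. In the sense of distributions,
\[
\nu=\tfrac12(h-h'')=\tfrac12(1-\varphi'^2+\varphi'')h
\]
is a non-negative measure of mass $\frac12\int h$. It satisfies $\nu*g_1=h$, because $g_1-g_1''=2\delta_0$.

\paragraph{Part (i).}
By Lemma~\ref{lem:F}(i) and (ii), it suffices to find, for $a>1$, a measure of mass $a$ with $\nu*g_p=f$. For $p=1$, use the observation with $h=f$. For $p=2$, take $a$ times the centered Gaussian law of variance $a^2-1$.

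\paragraph{Part (ii).}
Let $x_0=a^r$. Let $h=f$ on $[-x_0,x_0]$, and $h(x)=f(x_0)e^{x_0-|x|}$ elsewhere. For $p<\infty$ the slope of $-\ln f$ at $x_0$ is $1$, and for $p=\infty$ we have $x_0=a$. In both cases $h\ge f$ and $-\ln h$ is convex and $1$-Lipschitz. So $e^{F(a)}\le\frac12\int h$.

Conversely, $\ln(\nu*g_1)$ is $1$-Lipschitz for every finite $\nu\neq0$. Thus $\nu*g_1\ge f$ implies $\nu*g_1\ge h$, and hence $2\nu(\R)\ge\int h$. This proves the formula. For $p=\infty$ we obtain $I(b)=b\int_0^\infty(1+x^b)^{-1}dx=\pi/\sin(\pi/b)$. Also $\int_0^u\ln(1+1/x)\,dx=\ln u+1+o(1)$, so $I_0=1$ and $\kappa_0=1$.

\paragraph{Part (iii).}
Here $\rho$ is separated if and only if it gives mass at most $1$ to each closed interval of length $2$. Unit masses at finitely many of the points $\lambda(2k+\theta)$, with $\lambda\downarrow1$, give the lower bound.

For the upper bound, consider first a finite set with gaps at least $2$. Label its non-negative points $x_0<x_1<\cdots$ and its negative points $x_{-1}>x_{-2}>\cdots$. Put $\theta=\min\{x_0,2\}$, or $\theta=2$ if there is no non-negative point. Then $|x_k|\ge|2k+\theta|$ for all $k$, so $\sum_kf(x_k)\le\sum_{k\in\Z}f(2k+\theta)$.

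Now let $\rho$ be separated, and let $\chi:[0,\rho(\R))\to\R$ be its right-continuous quantile function. The interval $[\chi(u),\chi(u+1)]$ has mass greater than $1$, so its length exceeds $2$. The upper bound follows from
\[
\int f\,d\rho=\int_0^1\sum_{0\le k<\rho(\R)-u}f(\chi(u+k))\,du .
\]

For $p\in\{1,2\}$ the Fourier transform of $f$ is positive, so by Poisson summation the maximum is at $\theta=0$. For $p=1$ this gives
\[
F(a)=\ln\coth(1/a)=\sum_{k\ge1\text{ odd}}\frac2k\,e^{-2k/a}.
\]
For $p=2$, the product formula $\sum_{k\in\Z}y^{k^2}=\prod_{j\ge1}\frac{1-(-y)^j}{1+(-y)^j}$ with $y=e^{-2/a^2}$ gives
\[
F(a)=\sum_{k\ge1\text{ odd}}\frac2k\,\frac1{e^{2k/a^2}+1}.
\]
The values of $I(b)$ follow by termwise integration, using, for $z>0$,
\[
\int_0^\infty e^{-2kx^{1/z}}dx=\frac{\Gamma(1+z)}{(2k)^{z}},\qquad\int_0^\infty\frac{dx}{e^{2kx^{1/z}}+1}=\frac{\Gamma(1+z)\,\eta(z)}{(2k)^{z}} .
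\]

\paragraph{Part (iv).}
The interval $[-a,a]$ is covered by $\lceil a\rceil$ intervals of length $2$. It also contains $\lceil a\rceil$ points with gaps greater than $2$, and unit masses at these points form a separated measure. \qed

\subsection{Proof of Theorem~\ref{thm:volume}}\label{sec:volume}

Integrating the lower bound in Lemma~\ref{lem:F}(i) gives $I(b)\ge b(w_p/w_q)^{1/b}$, which is the stated inequality. By Theorem~\ref{thm:closed}(i), equality holds for $p=q\in\{1,2\}$.

Suppose that equality holds. Then $F(a)=\ln_+(aw_p/w_q)$ almost everywhere, and by monotonicity everywhere. For $a\ge a_0=w_q/w_p$, comparing integrals shows that an optimal measure $\nu_a$ satisfies
\begin{equation}\label{eq:conv}
\nu_a*g_q=g_p(\cdot/a)\quad\text{almost everywhere}.
\end{equation}
The measure $\nu_{a_0}$ has mass $1$, and $(\nu_{a_0}*g_q)(0)\ge1$. If $q<\infty$, this forces $\nu_{a_0}=\delta_0$. If $q=\infty$, it forces $\nu_{a_0}$ to be supported in $[-1,1]$. In either case \eqref{eq:conv} gives $p=q$, and so $a_0=1$.

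Let $X$ have density $g_p/w_p$. By \eqref{eq:conv}, for each $a>1$ the variable $aX$ has the law of $X$ plus an independent variable. Thus $X$ is self-decomposable, and therefore infinitely divisible \cite[Proposition 15.5]{Sato}. An infinitely divisible variable with $\mathbb E\exp(t|X|\ln_+|X|)<\infty$ for all $t>0$ has zero Lévy measure, that is, it is Gaussian \cite[Theorem 26.1]{Sato}. This moment condition holds whenever $p>1$. Hence $p\in\{1,2\}$. \qed

\subsection{Proof of Theorem~\ref{thm:besov}}\label{sec:besov}

We have $b>\sigma_+$ and $\mu_n=O(n^{-b})$, so Theorem~\ref{thm:general}(i) applies. Let
\[
\tilde\Phi(a)=(2^D-1)\sum_{j\in\Z}2^{jD}F(2^{-jDb}a).
\]
The terms with $j\ge0$ make up $\Phi(a)$. By Lemma~\ref{lem:F}(i), the others sum to at most $C\ln(2+a)$. Since $\tilde\Phi$ is positive and monotone, and $\tilde\Phi(2^{Db}a)=2^D\tilde\Phi(a)$, it lies between two positive multiples of $a^{1/b}$. Lemma~\ref{lem:stable} now gives $R=\tilde R+O(\ln(1/\eps))$.

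As $b^*=\alpha/D$, the same two-sided bound shows that $\tilde R(\eps)$ lies between two positive multiples of $\eps^{-D/\alpha}$. Replacing $m$ by $2^Dm$ gives $\tilde R(2^{-\alpha}\eps)=2^D\tilde R(\eps)$. For $p=2$ we have $F=\ln_+$, so $\tilde R$ is piecewise affine in $\ln\eps$ and cannot be a positive multiple of $\eps^{-D/\alpha}$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Allard} T. Allard, Metric entropy and minimax risk of ellipsoids with an application to Pinsker's theorem, arXiv:2510.22441.
\bibitem{AB} T. Allard and H. Bölcskei, Metric entropy of ellipsoids in Banach spaces: Techniques and precise asymptotics, arXiv:2504.18321.
\bibitem{AS} S. Artstein-Avidan and B. A. Slomka, Functional covering numbers, arXiv:1704.06753.
\bibitem{Berger} T. Berger, \emph{Rate Distortion Theory}, Prentice-Hall, 1971.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
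\bibitem{Carl} B. Carl, Entropy numbers of diagonal operators with an application to eigenvalue problems, \emph{J. Approx. Theory} 32 (1981), 135--150.
\bibitem{CHW} F. Chen, C. He, and S. Wu, Dimension-free estimates for covering functionals of simplices and $\ell_p$ balls, arXiv:2606.01082.
\bibitem{Donoho} D. L. Donoho, \emph{Counting bits with Kolmogorov and Shannon}, technical report, Stanford University, 2000.
\bibitem{DPP} I. Dumer, M. S. Pinsker, and V. V. Prelov, On coverings of ellipsoids in Euclidean spaces, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2348--2356.
\bibitem{DBPS} A. Dytso, R. Bustin, H. V. Poor, and S. Shamai, On lossy compression of generalized Gaussian sources, \emph{Proc. Allerton Conference}, 2018.
\bibitem{Fischer} S. Fischer, Some new bounds on the entropy numbers of diagonal operators, arXiv:1903.00541.
\bibitem{GL} S. Graf and H. Luschgy, Sharp asymptotics of the metric entropy for ellipsoids, \emph{J. Complexity} 20 (2004), 876--882.
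\bibitem{Kuhn05} T. Kühn, Entropy numbers of general diagonal operators, \emph{Rev. Mat. Complut.} 18 (2005), 479--491.
\bibitem{Kuhn08} T. Kühn, Entropy numbers in sequence spaces with an application to weighted function spaces, \emph{J. Approx. Theory} 153 (2008), 40--52.
\bibitem{Lovasz} L. Lovász, On the ratio of optimal integral and fractional covers, \emph{Discrete Math.} 13 (1975), 383--390.
\bibitem{LP} H. Luschgy and G. Pagès, Sharp asymptotics of the Kolmogorov entropy for Gaussian measures, \emph{J. Funct. Anal.} 212 (2004), 89--120.
\bibitem{Naszodi} M. Naszódi, On some covering problems in geometry, \emph{Proc. Amer. Math. Soc.} 144 (2016), 3555--3562.
\bibitem{Rogers} C. A. Rogers, Covering a sphere with spheres, \emph{Mathematika} 10 (1963), 157--164.
\bibitem{Sato} K. Sato, \emph{Lévy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Schutt} C. Schütt, Entropy numbers of diagonal operators between symmetric Banach spaces, \emph{J. Approx. Theory} 40 (1984), 121--128.
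\bibitem{XLZ} F. Xue, Y. Lian, and Y. Zhang, On Hadwiger's covering functional for the simplex and the cross-polytope, arXiv:2108.13277.
\end{thebibliography}

\appendix
\section{Proofs of Auxiliary Results}

We will twice use the following inequality, valid for $q<\infty$, $\theta>0$, and $u,y\in\R$:
\begin{equation}\label{eq:two}
\tfrac12\big(e^{-\theta|u-y|^q}+e^{-\theta|u+y|^q}\big)\le\tfrac12\big(1+e^{-2\theta|u|^q}\big)\le\exp\big(-\theta|u|^q+\tfrac12\theta^2|u|^{2q}\big).
\end{equation}
The first step combines $e^{-A}+e^{-B}\le1+e^{-A-B}$ for $A,B\ge0$ with the convexity of $|\cdot|^q$. The second is $\cosh v\le e^{v^2/2}$.

\subsection{Proofs of Lemmas~\ref{lem:dual} and~\ref{lem:F}}\label{app:F}

Write $f=g_p(\cdot/a)$, and let $A$ be the supremum in Lemma~\ref{lem:dual}. Since $g_q\ge1/e$ on $[-1,1]$, a separated measure gives mass at most $e$ to each interval of length $1$. By \eqref{eq:V},
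\begin{equation}\label{eq:sep}
\int_{|x|\ge l}f\,d\rho\le2e\sum_{k\ge l}e^{1-k/a}\le2e^2(1+a)e^{-l/a}\qquad(l=0,1).
\end{equation}
In particular, $A<\infty$.

\paragraph{Duality.}
If $\nu*g_q\ge f$ and $\rho$ is separated, then $\int f\,d\rho\le\int\rho*g_q\,d\nu\le\nu(\R)$. It remains to find such a $\nu$ of mass at most $A$.

The measures of mass at most $A$ form a weak-$*$ compact set $\mathcal M$. On it, $\nu\mapsto(\nu*g_q)(x)$ is upper semicontinuous, because $g_q$ is a decreasing limit of continuous functions vanishing at infinity. For a finite set $X\subset\R$, the set
\[
\{u\in\R^X:\ u\le\nu*g_q\text{ on }X\text{ for some }\nu\in\mathcal M\}
\]
is therefore closed and convex. If it did not contain $f|_X$, a separating functional would be non-negative. It would define a measure $\rho\ne0$ on $X$ with $\int f\,d\rho>A\sup(\rho*g_q)$, contrary to the definition of $A$. So the closed sets $\{\nu\in\mathcal M:(\nu*g_q)(x)\ge f(x)\}$, $x\in\R$, have the finite intersection property, and hence a common element.

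\paragraph{Part (i).}
Monotonicity is clear. Evaluating $\nu*g_q\ge f$ at zero gives $\nu(\R)\ge1$, and integrating it gives $w_q\nu(\R)\ge aw_p$. The upper bound is \eqref{eq:sep} with $l=0$.

\paragraph{Part (ii).}
Here $f\le g_q$ on $[-1,1]$, so $\int_{[-1,1]}f\,d\rho\le1$ for separated $\rho$. Add \eqref{eq:sep} with $l=1$. If $p=q$, take $\nu=\delta_0$.

\paragraph{Part (iii).}
Young's inequality gives $V_q(x)\le V_p(x/m^\sigma)+\sigma m$. So $\nu=e^{\sigma m}\delta_0$ proves the upper bound. For $u=m^{1/q}$, the measure $\rho=\frac12e^{m/q-m^2/2}(\delta_u+\delta_{-u})$ is separated, by \eqref{eq:two} with $\theta=1/q$. Since $g_p(u/m^\sigma)=e^{-m/p}$, it proves the lower bound.

Let $Q$ be a normalized optimal measure at $a$, and let $t\ge1$. By Jensen's inequality,
\[
\int e^{-tV_q(x-y)}Q(dy)\ge e^{-tF(a)-tV_p(x/a)}.
\]
Dilating by $t^{1/q}$ gives $F(t^\sigma a)\le tF(a)$, which is the asserted monotonicity.

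\paragraph{Part (iv).}
Where $V_p(x/a)>L$, we have $f(x)\le e^{-L/2}g_p(x/(2a))$. So the probability is at most $e^{-L/2}e^{F(2a)-F(a)+1}\le Ce^{-L/2}$.

\paragraph{Part (v).}
We use
\begin{equation}\label{eq:shift}
V_q(u+3)\ge V_q(u)+3\qquad(u\ge0).
\end{equation}
We first show that an optimal $\nu$ gives mass at most $8e$ to each closed interval of length $1$. The argument uses only $f\le1$, so after a translation we may take the interval to be $[0,1]$. Call its mass $M$. Remove this mass, place mass $M/4$ at each of $-3$ and $4$, and add mass $e$ at each of $-2,0,2,4$. On $[-3,4]$ the new convolution is at least $1$. Outside $[-3,4]$ it is at least the old one, by \eqref{eq:shift} and $e^3>4$. Optimality gives $M\le M/2+4e$, that is, $M\le8e$.

Now split $\{y:V_q(x-y)>V_p(x/a)+L\}$ into intervals of length $3$. By \eqref{eq:shift}, the integral of $g_q(x-y)$ over this set with respect to $\nu$ is at most
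\[
48e\sum_{k\ge0}e^{-V_p(x/a)-L-3k}\le Ce^{-L}f(x)\le Ce^{-L}(\nu*g_q)(x).
\]
This proves (v). \qed

\subsection{Proofs of Lemmas~\ref{lem:up} and~\ref{lem:down}}\label{app:tail}

Write $x=(x',x'')$ for the splitting after coordinate $d$.

\paragraph{Lemma~\ref{lem:up}.}
Let $\mathcal C$ be the set of centers of a minimal $\eps_1$-covering of $\E^d$, and let $k=\lceil1/\delta\rceil$. For $x\in\E$, let $\omega_1,\omega_2$ be the ellipsoid norms of $x',x''$. Choose $i\in\{1,\dots,k\}$ with $\omega_1\le i/k\le\omega_1+\delta$. The distance from $x$ to $(i/k)\mathcal C\times\{0\}$ is at most
\[
\|((\omega_1+\delta)\eps_1,\omega_2\tau_d)\|_q\le\delta\eps_1+\|(\omega_1,\omega_2)\|_p\,\|(\eps_1,\tau_d)\|_r\le(1+\delta)\eps .
\]
This proves the first claim. The second follows from \eqref{eq:Ralt} and $\Phi(m^\sigma)\le\Phi_d(m^\sigma)+\sigma m\tau_d^r$, which holds by Lemma~\ref{lem:F}(iii).

\paragraph{Lemma~\ref{lem:down}.}
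If $\tau_d>1$, dividing the semi-axes beyond $d$ by $\tau_d$ preserves the hypotheses and gives $\tau_d=1$. So we may assume $\tau_d\le1$. Put $\eps_1=(1-\tau_d^r)^{1/r}$. We must show that $\eps_1>0$ and $U_d(\eps_1)\le h$.

Let $U=H$, and fix a $(1-\delta)$-covering of $\E$ with at most $e^h$ centers. For $n>d$, let $x''_n=\pm\mu_n^{r/q}$ with independent uniform signs. For each center $y$, Markov's inequality and \eqref{eq:two}, with $\theta=\delta/\mu_{d+1}^r$, give
\[
\mathbb P\big(\|x''-y''\|_q^q\le\tau_d^r-\delta\big)\le\exp\big(-\theta\delta+\tfrac12\theta^2\mu_{d+1}^r\big)=\exp\Big(-\frac{\delta^2}{2\mu_{d+1}^r}\Big)<e^{-h}.
\]
So we can fix the signs such that $\|x''-y''\|_q^q>\tau_d^r-\delta$ for all centers $y$. Let $\omega=\eps_1^{r/p}$, with $\omega=1$ if $p=\infty$. For every $x'\in\E^d$, the point $(\omega x',x'')$ lies in $\E$. Hence some center satisfies
\[
\|\omega x'-y'\|_q^q<(1-\delta)^q-\tau_d^r+\delta\le\eps_1^r=(\omega\eps_1)^q .
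\]
Thus $\eps_1>0$, and the points $y'/\omega$ form an $\eps_1$-covering of $\E^d$.

Let $U=R$, and put $G(m)=\Phi_d(m^\sigma)-\sigma m\eps_1^r$. By \eqref{eq:Ralt}, Lemma~\ref{lem:F}(iii), and $r\ge1$,
\[
h\ge G(m)+\sigma\delta m-\tfrac12m^2\mu_{d+1}^r\qquad\text{for all }m>0 .
\]
For $m\le m_1=\sigma\delta/\mu_{d+1}^r$ this gives $G(m)\le h-\sigma\delta m/2$. In particular $G(m_1)<0$, which forces $\eps_1>0$. Since $G(m)/m$ is non-increasing, $G$ stays negative beyond $m_1$. Therefore $R_d(\eps_1)=\sup G\le h$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

Lovász's theorem \cite{Lovasz} concerns a family of subsets of a finite set, each with at most $\ell$ elements. Suppose that they carry non-negative weights of total sum $w$, and that each point lies in subsets of total weight at least $1$. Then at most $(1+\ln\ell)w$ of the subsets cover the set.

Apply this to $\mathcal L=\E^d\cap\delta\Z^d$ and its subsets $\mathcal L\cap(y+\mathcal Z)$, with the weights induced by $\theta^{-1}Q(dy)$. Here $\ell\le(1+2B/\delta)^d$ and $w\le1/\theta$. Rounding each coordinate towards zero shows that $\E^d\subset\mathcal L+[-\delta,\delta]^d$. This proves (i).

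For (ii), let $1<\|z\|_q^q\le1+1/d$. Some coordinate has modulus at least $d^{-1/q}$. Moving it towards zero by $d^{-1/q}$ lowers $\|z\|_q^q$ by at least $1/d$. So the origin and the $2d$ points at distance $d^{-1/q}$ from it on the coordinate axes serve as centers. \qed

\subsection{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

The case $\sigma=0$ is immediate.

Let $\sigma>0$. Since $\sigma/\beta<1$, there is $K_0$ such that $A(2m^\sigma/\eps)^{1/\beta}<\sigma m$ for all $m>\eps^{-K_0}$ and small $\eps$. The suprema defining $R(\eps)$, $\tilde R(\eps)$, and $R(\eps/\lambda)$ are non-negative, so they can be restricted to $m\le\eps^{-K_0}$. This gives the first claim. The second follows from
\[
\Psi_{\eps/\lambda}(m)=\Psi_\eps(\lambda^{1/\sigma}m)+\sigma(\lambda^{1/\sigma}-1)m .
\]

Let $\sigma<0$. Since $\Psi_\eps(m+1)\le\Psi_\eps(m)+1$, restricting either infimum to $m\ge1$ raises it by at most $1$. For such $m$ we have $m^\sigma/\eps\le1/\eps$, which gives the first claim. Moreover,
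\[
\Psi_{\eps/\lambda}(\lambda^{1/|\sigma|}m)\le\lambda^{1/|\sigma|}\Psi_\eps(m),
\]
so $R(\eps/\lambda)\le\lambda^{1/|\sigma|}R(\eps)$. The second claim follows because $R(\eps)\le\Psi_\eps(1)\le A\eps^{-1/\beta}+1$. \qed

\end{document}
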